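\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\Hm}{\mathcal H}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\ovr}{\overrightarrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Lip}{\operatorname{Lip}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\begin{document}

\title[Distance difference functions]
{Distance difference functions of rough metrics and on parts of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that boundary distance difference data determine a domain with
non-smooth boundary in an Alexandrov space, or in a Riemannian manifold whose
metric has first derivatives with modulus of continuity $o(r\log^2r)$.
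The exponent $2$ cannot be increased. We deduce Gromov--Hausdorff stability
with no upper curvature bound and with collapsing allowed. For smooth
manifolds we show that the data on any open part of the boundary determine
the region visible from it, which is the whole interior if the rest of the
boundary is convex.
\end{abstract}

\maketitle

\section{Introduction}

Consider a complete connected Riemannian manifold $M$ with length metric $d$
and boundary $F$, and a nonempty open set $\Gamma\subset F$.
Following Lassas and Saksala \cite{LS}, assign to each $x\in M$ its
\textit{distance difference function}
\begin{equation}\label{e:D}
 D_x(y,z)=d(x,y)-d(x,z),\qquad y,z\in\Gamma,
\end{equation}
and write $\D(x)=D_x$. The set $\D(M)$ is the \textit{distance difference data}.
This is what receivers on $\Gamma$ can learn from first arrivals of waves
whose sources and emission times are unknown.
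We take $\Gamma=F$ unless stated otherwise.

Ivanov \cite{Iv} proved that for $\Gamma=F$ these data determine every
$C^\infty$ manifold of dimension at least two. He suggested that bounds on the
sectional curvature and the second fundamental form could replace smoothness,
and noted that this would give Gromov--Hausdorff stability.
We confirm this, using only a lower bound on the sectional curvature, and we locate the
regularity at which the theorem breaks down. We also extend the
theorem to arbitrary~$\Gamma$.

\subsection*{Previous results}
Manifolds without boundary, observed on an open set, are treated in
\cite{LS,I20}. The method of \cite{I20} applies under two-sided curvature
bounds in the sense of Alexandrov, and gives stability when the curvature,
diameter and injectivity radius are controlled. For observations on the whole
boundary, \cite{HS,I20} need geometric conditions on $F$, which are removed in
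\cite{Iv}. The proof in \cite{Iv} uses smoothness of the distance near a nearest
boundary point, and hence the theory of cut loci.
Stability estimates are available for ordinary boundary distance functions
\cite{KKL} and for simple manifolds \cite{ILS}.

For $\Gamma\ne F$ the closest result is due to Pavlechko and Saksala \cite{PS}.
They recover a compact manifold with strictly convex boundary from the
functions $d(x,\cdot)|_\Gamma$, that is, with known emission times.
The horseshoe example in \cite{PS} shows that without convexity a part
of the manifold can be hidden from $\Gamma$.

\subsection*{Statement of the results}
A \textit{modulus} is a continuous increasing concave function $\omega$ on
$[0,\infty)$ with $\omega(0)=0$. A Riemannian metric is $C^{1,\omega}$ if the
first derivatives of its coefficients locally have modulus of continuity
$C\omega$. The relevant condition on $\omega$ turns out to be
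\begin{equation}\label{e:osgood}
 \int_0^1\frac{dr}{\sqrt{r\,\omega(r)}}=\infty .
\end{equation}
An \textit{ambient space} is a complete connected space $X$ of finite dimension
at least two which is either an Alexandrov space of curvature bounded below,
or a boundaryless manifold with a $C^{1,\omega}$ metric satisfying
\eqref{e:osgood}. We denote its distance by $|xy|$.

A \textit{domain} in $X$ consists of nonempty closed sets $F\subset M\subsetneq X$
and a length metric $d$ on $M$ inducing the subspace topology, such that
$M^\circ:=M\setminus F$ is open in $X$, $d(x,y)\ge|xy|$, and $d(x,y)=|xy|$
locally in $M^\circ$. We call $F$ the boundary and define $\D$ by \eqref{e:D}.
The main example is a closed set with its topological boundary and induced
length metric, provided that this metric is finite and gives the subspace topology.
In particular, all Lipschitz boundaries are allowed. Every complete connected smooth
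manifold with boundary is a domain, since it has a complete smooth
extension without boundary \cite{PV}.

Primes mark the objects associated with a second domain $M'$. When we say
that $F$ or $\Gamma$ is common to $M$ and $M'$, we only mean that a bijection
between the two sets is fixed.

\begin{theorem}\label{t:main}
Let $M$ and $M'$ be domains with a common boundary $F$. Suppose that each
of the two ambient spaces is of one of the following types:
\begin{enumerate}
\item[(a)] an Alexandrov space;
\item[(b)] a $C^{1,\omega}$ manifold with $\omega(r)=o(r\log^2r)$ as $r\to0$;
\item[(c)] a $C^{1,\omega}$ surface with $\omega$ satisfying \eqref{e:osgood}.
\end{enumerate}
If $\D(M)=\D'(M')$, then $\phi=(\D')^{-1}\circ\D$ is a well-defined isometry
of $M$ onto $M'$, and it is the identity on~$F$.
\end{theorem}

Type (b) includes $C^{1,1}$ metrics and metrics with log-Lipschitz derivatives.
The next theorem shows that \eqref{e:osgood} is the exact condition for the
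data to determine the topology and, for surfaces, the metric.

\begin{theorem}\label{t:sharp}
Let $\omega$ be a modulus and $n\ge2$.
\begin{enumerate}
\item Suppose that \eqref{e:osgood} holds. Let $M$ and $M'$ be domains in
$C^{1,\omega}$ $n$-manifolds with a common boundary and the same data.
Then $(\D')^{-1}\circ\D$ is a homeomorphism which fixes $F$ and is a local
isometry on an open dense subset of $M^\circ$.
\item Suppose that \eqref{e:osgood} fails. Then all compact connected smooth
$n$-manifolds with boundary $S^{n-1}$ admit $C^{1,\omega}$ metrics with one
and the same distance difference data.
\end{enumerate}
\end{theorem}

Theorem \ref{t:main} applies to limits of smooth manifolds and yields the
following stability result. Here and below $\|\cdot\|$ is the sup-norm.

\begin{theorem}\label{t:stab}
For all $n\ge2$ and $K,\ep>0$ there is $\delta>0$ with the following property.
Let $M$ and $M'$ be compact connected smooth $n$-manifolds with a common boundary.
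Suppose that each has $\sec\ge-K$, $|\mathrm{II}|\le K$, diameter at most $K$,
and a boundary component of intrinsic diameter at least $1/K$.
If $\D(M)$ and $\D'(M')$ are at Hausdorff distance less than $\delta$, then
$$
 |d(x,y)-d'(x',y')|<\ep
$$
whenever $\|D_x-D'_{x'}\|<\delta$ and $\|D_y-D'_{y'}\|<\delta$.
In particular, $d_{GH}(M,M')<\ep$.
\end{theorem}

The assumption on a boundary component cannot be dropped, as one sees from
thin capped cylinders of lengths $1$ and $2$.

Finally, let $M$ be smooth and $\Gamma$ arbitrary. A point $p\in M^\circ$ is
\textit{visible} if for some $z\in\Gamma$ the shortest path from $p$ to $z$ is
unique, meets $F$ only at $z$, does so transversally, and has non-conjugate
endpoints. Let $V$ be the set of visible points.

\begin{theorem}\label{t:partial}
Let $M$ and $M'$ be complete connected smooth $n$-manifolds, $n\ge2$, whose
boundaries have a common nonempty open subset $\Gamma$. Suppose that their data
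on $\Gamma$ coincide.
\begin{enumerate}
\item The map $(\D')^{-1}\circ\D$ is well defined on $V$ and is a Riemannian
isometry of $V$ onto $V'$.
\item If both boundaries are convex, i.e.\ $\mathrm{II}\ge0$, at all points
outside $\Gamma$, then there is an isometry of $M$ onto $M'$ fixing $\Gamma$.
\end{enumerate}
\end{theorem}

Part (2) contains both \cite[Theorem 1]{Iv} and the main theorem of \cite{PS}.

Section \ref{sec:prelim} collects the facts that we need about ambient spaces.
In Section \ref{sec:probes} we replace the cut locus arguments of \cite{Iv} by
a study of shortest paths that continue into the exterior. Their directions are
not known to fill an open set, but $n+1$ affinely independent directions
suffice. This is shown in Section \ref{sec:derivative}, where we prove
Theorem \ref{t:main} and its local version, Proposition \ref{p:local}.
The last three sections contain the proofs of
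Theorems \ref{t:sharp}--\ref{t:partial}.

\subsection*{Remarks on sharpness}
If $\omega(r)=r|\log r|^a$ near $0$, then in every dimension uniqueness holds
for $a<2$ and fails for $a>2$. So it fails in $C^{1,\alpha}$ for all $\alpha<1$.
The examples with $a=3$ also lie in $W^{2,q}$ for all $q<\infty$.
One borderline case is not settled here. If $n\ge3$ and $\omega$ satisfies
\eqref{e:osgood} but not (b), for instance if $a=2$, we do not know
whether the homeomorphism of Theorem \ref{t:sharp}(1) is an isometry everywhere.

\section{Preliminaries and notation}\label{sec:prelim}

Let $M$ be a domain in an $n$-dimensional ambient space $X$, and let
$\Gamma\subset F$ be relatively open. When $X$ is treated as an Alexandrov
space, we always assume $\Gamma=F$. Closed balls in $X$ and in $M$ are
compact, so shortest paths exist in both spaces.

\begin{notation}
A \textit{geodesic} is a unit-speed locally shortest path in $X$.
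We write $[xy]$ for a shortest path in $(M,d)$ and, if $x\in M^\circ$,
$\ovr{xy}$ for its initial direction. It belongs to the compact space of
directions $\Sigma_x$, which is the unit sphere in the Riemannian case.
For $e,v\in\Sigma_x$ put $\ip ev=\cos\angle(e,v)$. A point $x$ is
\textit{regular} if its tangent cone $T_x$ is isometric to $\R^n$.
Null sets are taken with respect to the Hausdorff measure $\Hm^n$.
\end{notation}

The triangle inequality gives $\|D_x-D_y\|\le2d(x,y)$ and, for $y,z\in\Gamma$,
\begin{gather}
 d(y,z)=\max_{x\in M}D_x(y,z),\label{e:bdist}\\
 D_x(\cdot,z)\ge D_p(\cdot,z)\quad\text{if }x\in[pz].\label{e:order}
\end{gather}

Geodesics of a $C^1$ metric are $C^2$ solutions of the geodesic equation,
see \cite{SS}. The next lemma is a second-order form of Osgood's criterion.

\begin{lemma}\label{l:ode}
If $X$ is a $C^{1,\omega}$ manifold satisfying \eqref{e:osgood}, then solutions
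of the geodesic equation are determined by their initial data. If $X$ is of
type (b), then $\exp_p$ is locally $\alpha$-H\"older for all $p$ and all $\alpha<1$.
\end{lemma}

\begin{proof}
It suffices to study the geodesic flow in one chart. Let $x(t),y(t)$,
$t\in[0,1]$, be solutions with bounded velocities in a compact part of the chart.
Put $r=|x-y|$ and $s=|\dot x-\dot y|$, and let $r(0),s(0)\le\delta$, where $0<\delta\le1$.
By concavity, $\omega(\rho)\ge c\rho$ on bounded intervals. Hence
$|\ddot x-\ddot y|\le C(\omega(r)+s)$, and by Gronwall's inequality
$$
 s(t)\le C_1\delta+C_1\int_0^t\omega(r(\tau))\,d\tau .
$$
Let $R$ be the function with $R(0)=\delta$ whose derivative is the right-hand side.
Then $r\le R$, so $\ddot R\le C_1\omega(R)$. Multiplying by $2\dot R$ and
integrating, we get
$$
 s^2\le\dot R^2\le C_1^2\delta^2+2C_1R\,\omega(R)\le C_2^2R\,\omega(R).
$$
Therefore
$$
 \int_\delta^{R(1)}\frac{d\rho}{\sqrt{\rho\,\omega(\rho)}}\le C_2 .
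$$
By \eqref{e:osgood}, $R(1)\to0$ as $\delta\to0$, which proves uniqueness.
In case (b), for any $\ep>0$ and all small $\delta$ the integrand is at least
$(\ep\rho|\log\rho|)^{-1}$. Thus $R(1)\le\delta^{\exp(-\ep C_2)}$.
So for every $\alpha<1$ both $r$ and $s$ are $O(\delta^\alpha)$.
\end{proof}

We use the following three properties of ambient spaces.

\smallskip
(P1) Geodesics do not branch, and a geodesic is determined by its initial direction.

\smallskip
(P2) Let $p\in M^\circ$, $z\in F$, $x_k\to p$ and $\ovr{px_k}\to e$. Then
$$
 \frac{d(x_k,z)-d(p,z)}{d(p,x_k)}\to-\max_v\ip ev ,
$$
where $v$ ranges over the directions of all shortest paths from $p$ to $z$.
The same formula holds for distance functions of $X$.

\smallskip
(P3) Almost all points are regular. If $N$ is a null set, $x,y$ are nearby
points and $\ep>0$, then there is a unit-speed path of length less than
$|xy|+\ep$, with ends $\ep$-close to $x$ and $y$, which spends zero time in $N$.

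\smallskip
For Alexandrov spaces these are standard, see \cite{BBI,BGP,OS}.
Indeed, (P2) is the first variation formula, since near $p$ the function
$d(\cdot,z)$ differs by a constant from the distance in $X$ to a compact set.
For (P3), almost every point $y$ is joined to $x$ by a unique shortest path
$\ga_y\colon[0,1]\to X$. By Toponogov's theorem, for $t>0$ the inverse of
$y\mapsto\ga_y(t)$ is Lipschitz on bounded sets. So $\ga_y(t)\notin N$ for
almost every $y$, and Fubini's theorem applies.

In the Riemannian case, (P1) follows from Lemma \ref{l:ode}, and (P3) follows by
translating a path in a chart. Displacing an initial arc of $[xz]$ of fixed
length in a chart gives
$$
 d(y,z)\le d(x,z)-\ip{y-x}{\ovr{xz}}+o(|xy|)
$$
uniformly for $x,y$ near $p$, because the metric is $C^1$. To get (P2), apply
this to the pairs $(p,x_k)$ and $(x_k,p)$, and note that every limit of
$\ovr{x_kz}$ is the direction of a shortest path from $p$ to~$z$.

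\section{Shortest paths that leave the domain}\label{sec:probes}

A \textit{probe} from $p\in M^\circ$ is a pair $(z,w)\in\Gamma\times(X\setminus M)$
with two properties:
\begin{itemize}
\item some shortest path $[pz]$ meets $F$ only at $z$;
\item there is an open ball $B\subset X$ centered at $w$ such that
$z\in B\cap F\subset\Gamma$ and $z$ minimizes $y\mapsto d(p,y)+|yw|$ on $B\cap F$.
\end{itemize}
We call $p$ \textit{accessible} if the points $w$ of all probes from $p$ cover a
nonempty open set.

If $\Gamma=F$, then every $p\in M^\circ$ is accessible. Indeed, take any
$w\notin M$, and let $z$ be the first point of $F$ on a shortest path of $X$ from
$p$ to $w$. Then $d(p,z)+|zw|=|pw|\le d(p,y)+|yw|$ for all $y\in F$, so $(z,w)$
is a probe.

\begin{lemma}\label{l:probe}
Let $(z,w)$ be a probe from $p$. Then $[pz]$ is unique and extends to a geodesic
from $p$ to $w$. If $x\in M$ satisfies $D_x(\cdot,z)\ge D_p(\cdot,z)$, then every
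shortest path $[zx]$ is contained in $[zp]$ or contains it. In the second case $D_x=D_p$.
\end{lemma}

\begin{proof}
Let $[pz]$ and $B$ be as in the definition. We may assume $x\ne z$.
By the assumption on $x$, the point $z$ also minimizes $d(x,y)+|yw|$ over
$y\in B\cap F$. Take $a\in[xz]\cap B$, $a\ne z$. A shortest path of $X$ from $a$
to $w$ stays in $B$. If $y$ is its first point on $F$, then $d(a,y)=|ay|$, and so
$$
 d(x,z)+|zw|\le d(x,y)+|yw|\le d(x,a)+|aw| .
$$
Thus $d(a,z)+|zw|\le|aw|$. Hence a fixed shortest path of $X$ from $w$ to $z$,
followed by an initial arc of $[zx]$, is shortest in $X$.

The same applies to $[zp]$, which gives the geodesic from $p$ to $w$.
By (P1), the paths $[zx]$ and $[zp]$ agree near $z$. They cannot separate later,
since $[zp]\setminus\{z\}$ lies in $M^\circ$, where both are geodesics.
So one contains the other. Taking $x=p$ gives uniqueness.
If $p\in[zx]$, then \eqref{e:order} gives the opposite inequality
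$D_p(\cdot,z)\ge D_x(\cdot,z)$, whence $D_x=D_p$.
\end{proof}

Let $\Lambda_p\subset\Sigma_p$ be the set of directions $\ovr{pz}$ of all probes
from $p$. An accessible point $p$ is \textit{nondegenerate} if there is no
$e\in\Sigma_p$ such that $\ip e\cdot$ is constant on $\Lambda_p$. For regular $p$
this means that $\Lambda_p$ contains $n+1$ affinely independent vectors.

\begin{lemma}\label{l:size}
If $p$ is accessible, then $\Lambda_p$ is infinite. If moreover $X$ is of type
(a), (b) or (c), then $p$ is nondegenerate.
\end{lemma}

\begin{proof}
The geodesics with directions in $\Lambda_p$ cover an open set, which has
Hausdorff dimension $n\ge2$. So there are infinitely many of them. This settles
case (c), where a level set of $\ip e\cdot$ has at most two points.

In case (b), Lemma \ref{l:ode} shows that the cone over $\Lambda_p$ has Hausdorff
dimension at least $\alpha n$ for all $\alpha<1$. The cone over a level set has
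dimension at most $n-1$.

In case (a), choose a shortest path of $X$ from $p$ to each point $w$ of a ball in
$X\setminus M$. Let $\log w\in T_p$ be the vector with the same direction and length.
These directions lie in $\Lambda_p$, and by Toponogov's theorem the map
$\log w\mapsto w$ is Lipschitz. Hence $\Hm^{n-1}(\Lambda_p)>0$.
A level set of $\ip e\cdot$ is a metric sphere in $\Sigma_p$. It has measure zero,
since by the Bishop--Gromov inequality the volume of a ball is continuous in the radius.
\end{proof}

The first part of the next lemma adapts the injectivity arguments of
\cite{LS,I20}. The second is a counterpart of \cite[Lemma 4.1]{Iv}.

\begin{lemma}\label{l:inverse}
Let $p$ be accessible.
\begin{enumerate}
\item If $x_k\in M$ and $D_{x_k}\to D_p$, then $x_k\to p$. In particular,
$D_x=D_p$ only for $x=p$.
\item If $(z,w)$ is a probe from $p$ and $D_x(\cdot,z)\ge D_p(\cdot,z)$, then $x\in[pz]$.
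\end{enumerate}
\end{lemma}

\begin{proof}
For (1) it is enough to find a subsequence converging to $p$.
Take probes $(z_i,w_i)$, $i=1,2$, with different directions. Along a subsequence,
$[z_ix_k]$ converges to a shortest path or ray $\sigma_i$ starting at $z_i$.
By \eqref{e:order}, every $x\in\sigma_i$ satisfies $D_x(\cdot,z_i)\ge D_p(\cdot,z_i)$.

Suppose that some $x\in\sigma_1$ is not in $[z_1p]$. By Lemma \ref{l:probe},
$p\in[z_1x]$ and $D_x=D_p$. Then $d(x,z_i)=d(x,p)+d(p,z_i)$ for both $i$, so the
shortest paths $[xp]\cup[pz_i]$ branch at $p$. This contradicts (P1).
Thus $\sigma_1\subset[z_1p]$, and likewise $\sigma_2\subset[z_2p]$.
So $x_k$ converges to a point of $[z_1p]\cap[z_2p]$. These two shortest paths are
unique and have different directions at $p$, so $p$ is their only common point.

Part (2) follows from (1) and Lemma \ref{l:probe}.
\end{proof}

\begin{lemma}\label{l:homeo}
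If $\Gamma=F$, then $\D$ is a homeomorphism onto its image. If moreover
$\D(M)=\D'(M')$ for a domain $M'$ with the same boundary, then $d=d'$ on
$F\times F$, and the homeomorphism $(\D')^{-1}\circ\D$ fixes $F$.
\end{lemma}

\begin{proof}
We need Lemma \ref{l:inverse}(1) for $p\in F$. Let $D_{x_k}\to D_p$, and let
$\sigma$ be a subsequential limit of $[px_k]$. For $x\in\sigma$ and $y\in F$,
\eqref{e:order} gives $D_x(y,p)\ge D_p(y,p)=d(y,p)$. By \eqref{e:bdist}, $D_x=D_p$.
Points of $M^\circ$ are accessible, so Lemma \ref{l:inverse}(1) shows that $x\in F$.
Then $-d(x,p)=D_x(x,p)=D_p(x,p)=d(x,p)$. Hence $\sigma=\{p\}$, and $x_k\to p$.

For the second claim, \eqref{e:bdist} gives $d=d'$ on $F\times F$, and so $D_z=D'_z$
for $z\in F$.
\end{proof}

\section{Derivative of the correspondence and proof of Theorem \ref{t:main}}
\label{sec:derivative}

Let $M$ and $M'$ be domains with a common set $\Gamma$. Let $U\subset M^\circ$ and
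$U'\subset(M')^\circ$ be nonempty open sets of nondegenerate points such that
$\D(U)=\D'(U')$. By Lemma \ref{l:inverse}, $\phi=(\D')^{-1}\circ\D$ is a
homeomorphism of $U$ onto $U'$. Put $\psi=\phi^{-1}$ and
$$
 \Lip\psi(p')=\limsup_{x'\to p'}\frac{d(\psi(x'),\psi(p'))}{d'(x',p')} .
$$

\begin{lemma}\label{l:key}
Let $p'\in U'$ and $p=\psi(p')$. Then $\Lip\psi(p')<\infty$.
If $p$ and $p'$ are regular, then $\Lip\psi(p')\le1$.
\end{lemma}

\begin{proof}
Suppose that $x_k\to p$ and $\|D_{x_k}-D_p\|/d(x_k,p)\to0$. We may assume that
$\ovr{px_k}\to e$. By (P2) and the uniqueness in Lemma \ref{l:probe},
$\ip e\cdot$ is then constant on $\Lambda_p$, which is impossible.
So $\|D_x-D_p\|\ge c\,d(x,p)$ near $p$ for some $c>0$.
As $\D'$ is 2-Lipschitz, $\Lip\psi(p')\le2/c$.

Now let $p$ and $p'$ be regular. Choose probes $(z_i,w_i)$, $0\le i\le n$, from $p$
whose directions $v_i$ are affinely independent. By \eqref{e:order} in $M'$ and
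Lemma \ref{l:inverse}(2) in $M$, the homeomorphism $\psi$ maps an initial arc of any
shortest path $[p'z_i]$ onto an initial arc of $[pz_i]$. Consequently all shortest
paths from $p'$ to $z_i$ agree near $p'$. Let $u_i\in T_{p'}$ be their direction.
Define a linear map $A\colon T_{p'}\to T_p$ through its adjoint by
$$
 A^*(v_i-v_0)=u_i-u_0,\qquad 1\le i\le n .
$$

Let $x'_k\to p'$, $x_k'\ne p'$, and $x_k=\psi(x'_k)$. Pass to a subsequence such that
$\ovr{p'x'_k}\to u$, $\ovr{px_k}\to e$ and $d(p,x_k)/d'(p',x'_k)\to s<\infty$.
Applying (P2) to both sides of $D_{x_k}(z_i,z_j)=D'_{x'_k}(z_i,z_j)$, we get
\begin{equation}\label{e:diff}
 s\ip e{v_i-v_j}=\ip u{u_i-u_j}
\end{equation}
for all $i,j$. Thus $se=Au$, and so $\Lip\psi(p')\le\|A\|$.

To estimate $\|A\|$ we use the symmetry argument of \cite[Lemma 5.1]{Iv}.
Take $x'_k\in[p'z_i]$. Then $u=u_i$ and $e=v_i$, so \eqref{e:diff} gives a number
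$s_i\ge0$ such that
$$
 s_i(1-\ip{v_i}{v_j})=1-\ip{u_i}{u_j}\qquad\text{for all }j.
$$
Exchanging $i$ and $j$ shows that all $s_i$ have a common value $\mu$.
Therefore $|u_i-u_j|^2=\mu|v_i-v_j|^2$, and $A^*$ multiplies all lengths by $\sqrt\mu$.
The simplex with vertices $v_i$ has full dimension in $T_p$, so its circumradius
is $1$. If $\mu>0$, the simplex with vertices $u_i$ is similar to it and has
circumradius $\sqrt\mu$ in its affine hull. Its vertices lie on a unit sphere,
hence $\|A\|=\sqrt\mu\le1$.
\end{proof}

\begin{proposition}\label{p:local}
The map $\phi\colon U\to U'$ locally preserves distances.
\end{proposition}

\begin{proof}
Lemma \ref{l:key} applies to both $\psi$ and $\phi$. A map on a separable space
whose pointwise Lipschitz constant is everywhere finite is Lipschitz on each
member of some countable cover. Hence $X$ and $X'$ have the same dimension, and
$\phi$ sends null sets to null sets. By (P3) and Lemma \ref{l:key},
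$\Lip\psi\le1$ outside a null set $N\subset U'$.

Let $\ga$ be a unit-speed path in $U'$ that spends zero time in $N$. The function
$t\mapsto d(\psi(\ga(0)),\psi(\ga(t)))$ has finite Dini derivatives everywhere,
and their absolute values are at most $1$ almost everywhere. So it is 1-Lipschitz.
By (P3) and continuity, $\psi$ is locally 1-Lipschitz. The same holds for $\phi$.
\end{proof}

\subsection*{Proof of Theorem \ref{t:main}}
By Lemma \ref{l:homeo}, $\phi\colon M\to M'$ is a homeomorphism which fixes $F$ and
preserves distances between points of $F$. By Lemma \ref{l:size}, all points of
$M^\circ$ and $(M')^\circ$ are nondegenerate. By Proposition \ref{p:local}, $\phi$
preserves lengths of paths in $M^\circ$. If a shortest path $[xy]$ meets $F$,
split it at its first and last points on $F$. In all cases we obtain
$d'(\phi(x),\phi(y))\le d(x,y)$. The opposite inequality follows by symmetry.
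\qed

\section{The regularity threshold}\label{sec:sharp}

\subsection*{Proof of Theorem \ref{t:sharp}(1)}
It suffices to find an open dense set $G\subset M^\circ$ of nondegenerate points,
and a similar set $G'$. Indeed, Lemma \ref{l:homeo} provides the homeomorphism
$\phi$, and Proposition \ref{p:local} applies to $U=G\cap\phi^{-1}(G')$.

Put $E=X\setminus M$. For $x\in M^\circ$ let $Q_x\subset\Lambda_x$ be the set of
directions of shortest paths of $X$ from $x$ to points of $E$. Let $L_x\subset T_x$
be the linear span of $Q_x-Q_x$. Since $E$ is open, such a path can be shortened
slightly, and by (P1) it then becomes the unique shortest path between its ends.
So if $x_k\to x$, every vector of $Q_x$ is a limit of vectors from $Q_{x_k}$.
Hence $\dim L_x$ is lower semicontinuous, and $G=\{x:\dim L_x=n\}$ is an open set
of nondegenerate points.

Suppose that a nonempty open subset of $M^\circ$ misses $G$. On the open part of it where
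$\dim L_x$ is maximal, $L_x$ depends continuously on $x$. So locally there is a
continuous unit vector field orthogonal to $L_x$. By Peano's theorem it has an
integral curve $c$. By (P2), the right derivative of $t\mapsto|c(t)w|$ is the same
for all $w\in E$. Thus there are distinct points $x,p$ on $c$ and a constant
$b\ge0$ such that $|xw|=|pw|+b$ for all $w\in E$.

Take a shortest path of $X$ from $x$ to $w\in E$, and a point $w_1\ne w$ of $E$
on it. Then $|pw|=|pw_1|+|w_1w|$. By (P1) and the inequality $|pw|\le|xw|$, the path
passes through $p$. By (P1) again, all of $E$ lies on the geodesic extending one
fixed shortest path from $x$ to $p$. This is impossible for $n\ge2$, so $G$ is dense.
\qed

\subsection*{Proof of Theorem \ref{t:sharp}(2)}
We build a neck in which shortest paths merge. Branching of this kind goes back
to Hartman \cite{Ha}. Examples with nearly Lipschitz derivatives appear in
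\cite[\S2.5]{AKKLT}.

Let $\rho$ be the distance from a pole in the round sphere $S=S^{n-1}$. Let $\chi$ be
a smooth nondecreasing function on $[0,\pi]$ which is the identity near $0$ and
constant near $\pi$. Put
$$
 f(r)=\int_0^{\chi(r)}\omega,\qquad T=\int_0^\pi f^{-1/2},\qquad
 I(y)=\int_0^{\rho(y)}f^{1/2}\quad(y\in S).
$$
By concavity $f(r)\ge r\omega(r)/2$ near $0$. Since \eqref{e:osgood} fails, $T<\infty$.
The function $f\circ\rho$ is $C^{1,\omega}$: in normal coordinates at the pole its
gradient is $\omega(|y|)y/|y|$, which has modulus of continuity $3\omega$.
Equip $S\times\R$ with the metric
$$
 (1+f(\rho))\,(g_S+dt^2).
$$
Let $L=2T(1+\sqrt{1+f(\pi)})$ and $C=S\times[0,L]$. We claim that the length metric
of $C$ satisfies
\begin{equation}\label{e:split}
 d_C((y_0,0),(y_1,L))=L+I(y_0)+I(y_1).
\end{equation}

For the upper bound, go from $y_0$ to the pole along a meridian with
$|d\rho/dt|=\sqrt f$, follow the axis $\rho=0$, and go to $y_1$ in the same way.
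The first and last stages each take $t$-time at most $T$, and $L\ge2T$.
Along this path the length element is $dt+\sqrt f\,|d\rho|$, which gives the bound.

For the lower bound, take any path between the two points, and let $b$ be the minimum
of $f(\rho)$ on it. By the Cauchy--Schwarz inequality, its length element is at least
$\sqrt{1+b}\,|dt|+\sqrt{f-b}\,|d\rho|$. Since $f$ is nondecreasing and
$\sqrt{(f-b)_+}\ge\sqrt f-b/\sqrt f$, the length is at least
$$
 L\sqrt{1+b}+\sum_{i=0,1}\int_0^{\rho(y_i)}\sqrt{(f-b)_+}
 \ \ge\ L\sqrt{1+b}-2bT+I(y_0)+I(y_1).
$$
Our choice of $L$ gives $L\sqrt{1+b}-2bT\ge L$, and \eqref{e:split} follows.

Now let $P$ be any compact connected $n$-manifold with boundary $S$. Fix
$L'>\operatorname{diam}C$. Attach $P$ to $S\times[-L',L]$ along $S\times\{-L'\}$, and
extend the metric to $P$ in the class $C^{1,\omega}$. The resulting manifold $M$ is
diffeomorphic to $P$ and has boundary $F=S\times\{L\}$.

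Shortest paths between points of $C$ cannot reach $P$, and the retraction
$t\mapsto\max(t,0)$ does not increase lengths. So $d=d_C$ on $C$, and $\D(C)$ does not
depend on $P$. Every path from a point $x\notin C$ to $F$ crosses $S\times\{0\}$.
By \eqref{e:split}, $d(x,(y,L))-I(y)$ does not depend on $y$. Hence $D_x$ equals the
distance difference function of any point of $S\times\{0\}$. Thus $\D(M)=\D(C)$
for every $P$.
\qed

\section{Stability}\label{sec:stab}

We use Wong's extension theorem \cite{Wo}, see also \cite{YZ}. It states that a compact
manifold $M$ with $\sec\ge-K$ and $|\mathrm{II}|\le K$ can be enlarged by a collar
$F\times[0,1]$ to an Alexandrov space $X$ whose lower curvature bound depends only on $K$.
The collar has metric $dt^2+h(t)^2g_F$, where $h(0)=1$ and $\frac12\le h\le1$.
The projection $X\to M$ is 2-Lipschitz, so
\begin{equation}\label{e:bilip}
 |xy|\le d(x,y)\le2|xy|,\qquad x,y\in M .
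\end{equation}

\subsection*{Proof of Theorem \ref{t:stab}}
We argue by compactness, as in \cite[Proposition 6.4]{I20}. Suppose that there are
manifolds $M_k,M'_k$ with common boundaries $F_k$, and points $x_k,y_k,x'_k,y'_k$,
which violate the conclusion for $\delta=1/k$. Let $X_k$ be the extension of $M_k$.
Take limits along a fixed nonprincipal ultrafilter. The limit $X$ of $X_k$ is a
compact Alexandrov space of dimension at most $n$. Let $F\subset M\subset X$ be the
limits of $F_k$ and $M_k$.

Each $F_k$ contains an intrinsically shortest path of length $\min(1/K,1/5)$.
Its product with $[\frac25,\frac35]$ is a rectangle of fixed size, embedded in $X_k$
with bi-Lipschitz constant $2$. Hence $\dim X\ge2$. The far end of the collar is at
distance $1$ from $M_k$, so $M\ne X$. By \eqref{e:bilip}, the limit $d$ of the metrics
$d_k$ is a length metric on $M$ which also satisfies \eqref{e:bilip}.
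If $p_k\in M_k$ is at distance more than $3r$ from $F_k$, then the $r$-ball of $X_k$
around $p_k$ lies in $M_k$, and the two metrics agree on it. So $M\setminus F$ is open in
$X$, and $d$ locally agrees there with the metric of $X$. Thus $M$ is a domain in an
ambient space of type (a). The same is true of $M'$.

By \eqref{e:bdist}, $|d_k-d'_k|\le1/k$ on $F_k\times F_k$. Hence sequences
$z_k\in F_k$ define a bijection between the boundaries of $M$ and $M'$. Under this
bijection $\D(M)=\D'(M')$. The limit points satisfy $D_x=D'_{x'}$, $D_y=D'_{y'}$ and
$|d(x,y)-d'(x',y')|\ge\ep$. This contradicts Theorem \ref{t:main}.

The last claim holds because the pairs $(x,x')$ with $\|D_x-D'_{x'}\|<\delta$ form a
correspondence of distortion at most $\ep$.
\qed

\section{Observations on a part of the boundary}\label{sec:partial}

Let $M$, $M'$ and $\Gamma$ be as in Theorem \ref{t:partial}, and let $X$ and $X'$ be
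complete smooth extensions. Shortest paths in a smooth manifold with boundary are
$C^1$, with locally uniformly Lipschitz velocities \cite{ABB}. So a convergent
sequence of them converges in $C^1$.

For a unit vector $\xi$ at $z\in\Gamma$ pointing strictly into $M$, let $\ga_\xi$ be the
geodesic of $X$ with initial velocity $\xi$. Call $(\xi,T)$ \textit{good} if
$\ga_\xi((0,T])\subset M^\circ$, the arc $\ga_\xi|_{[0,T]}$ is the unique shortest path in
$M$ between its ends, and these ends are not conjugate. Thus $V$ consists of the points
$\ga_\xi(T)$ with $(\xi,T)$ good. As usual, $(\xi,T)$ is good if
$\ga_\xi((0,T])\subset M^\circ$ and $\ga_\xi$ remains shortest in $M$ beyond time $T$.

\begin{lemma}\label{l:visible}
The set of good pairs and the set $V$ are open. Let $(\xi,T)$ be good, $z=\ga_\xi(0)$ and
$p=\ga_\xi(T)$. Then $d(p,\cdot)|_F$ is smooth near $z$, there is a probe $(z,w)$
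from $p$, and $p$ is nondegenerate.
\end{lemma}

\begin{proof}
Shortest paths from points near $p$ to boundary points near $z$ are $C^1$-close to $[pz]$.
So they meet $F$ only at the endpoint and are geodesics. By non-conjugacy, each is the only
geodesic near $[pz]$ with the given ends. This proves openness. It also shows that
$d(p,\cdot)$ agrees on $F$ near $z$ with $\varrho=|\exp_p^{-1}|$, for a local branch of
$\exp_p^{-1}$. The function $\varrho$ is smooth and 1-Lipschitz on a convex ball of $X$
around $z$.

For $w\notin M$ close to $z$, the corresponding geodesic from $p$ to $w$ crosses $F$ at a
point $z_w$ close to $z$. For all $y\in F$ in a fixed neighborhood of $z$,
$$
 d(p,z_w)+|z_ww|=\varrho(w)\le d(p,y)+|yw| .
$$
So $(z_w,w)$ is a probe, and $z_w=z$ if $w$ is on the extension of $[pz]$.
Thus $p$ is accessible, and Lemma \ref{l:size} applies.
\end{proof}

By Lemma \ref{l:inverse}(1), $\D(V)$ and $\D'(V')$ are open in $\D(M)=\D'(M')$.
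Let $U\subset V$ and $U'\subset V'$ be the preimages of their intersection.
By Proposition \ref{p:local} and the Myers--Steenrod theorem \cite{MS},
$\psi=\D^{-1}\circ\D'$ is a Riemannian isometry of $U'$ onto $U$.
We have to show that $U=V$ and $U'=V'$.

By \eqref{e:bdist}, $d=d'$ on $\Gamma\times\Gamma$. Hence $D_z=D'_z$ for $z\in\Gamma$
and, by \cite{MS} again, $M$ and $M'$ induce the same smooth structure and Riemannian
metric on $\Gamma$. We identify inward unit vectors of $M$ and $M'$ that have the same
projection to $T\Gamma$. Let $\tau(\xi)\in(0,\infty]$ be the first time at which the
geodesic $\ga'_\xi$ of $X'$ returns to $F'=\partial M'$.

\begin{lemma}\label{l:match}
Let $(\xi,T)$ be good. For $0<t<\min(T,\tau(\xi))$ we have $\ga'_\xi(t)\in U'$ and
$\psi(\ga'_\xi(t))=\ga_\xi(t)$. If $\tau(\xi)<T$, then $\ga'_\xi$ is tangent to $F'$ at
time $\tau(\xi)$.
\end{lemma}

\begin{proof}
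Put $z=\ga_\xi(0)$, $p=\ga_\xi(T)$ and $\tau=\tau(\xi)$. Choose $p'\in M'$ with
$D'_{p'}=D_p$, and a unit-speed shortest path $\sigma\colon[0,\ell]\to M'$ from $z$ to $p'$.
On $\Gamma$, the function $d'(p',\cdot)$ differs from $d(p,\cdot)$ by a constant. So it is
smooth near $z$, and in particular $p'\ne z$. The first variation inequality shows that
$\dot\sigma(0)$ and $\xi$ have the same projection to $T_z\Gamma$.
Hence $\sigma=\ga'_\xi$ up to time $\min(\ell,\tau)$.

By \eqref{e:order} and Lemma \ref{l:inverse}(2), $\D'(\sigma)\subset\D([zp])$.
All points of $[zp]$ except $z$ are visible, so $\D$ is injective on $[zp]$.
Therefore $c=\D^{-1}\circ\D'\circ\sigma$ is a continuous path in $[zp]$ from $z$ to $p$.

For $0<t<\min(\ell,\tau)$ the point $\sigma(t)$ is visible. Then
$D'_{\sigma(t)}\ne D'_z=D_z$, so $c(t)\ne z$, and thus $\sigma(t)\in U'$. On this interval
$c=\psi\circ\sigma$ is injective and has unit speed, so $c(t)=\ga_\xi(t)$.
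If $\ell\le\tau$, then $c(\ell)=p$ gives $\ell=T$. If $\ell>\tau$, then the $C^1$ path
$\sigma$ is tangent to $F'$ at time $\tau$. In both cases the lemma follows.
\end{proof}

\subsection*{Proof of Theorem \ref{t:partial}}
(1) Let $p=\ga_\xi(T)$ with $(\xi,T)$ good. Choose $T_1>T$ and a neighborhood $O$ of $\xi$,
in the set of inward unit vectors over $\Gamma$, such that $(\eta,T_1)$ is good for all
$\eta\in O$. The set $O$ is a hypersurface in the unit tangent bundle of $X'$ transversal
to the geodesic flow. So $(\eta,t)\mapsto\ga'_\eta(t)$ is a submersion.

Suppose that $\tau(\xi)<T_1$. Submersions are open maps, so for a nonempty open set of
$\eta\in O$ the geodesic $\ga'_\eta$ leaves $M'$ before time $T_1$. By Lemma \ref{l:match},
all these geodesics have a tangency with $F'$. But by the parametric transversality theorem,
$\ga'_\eta$ is transversal to $F'$ for almost every $\eta$. This contradiction shows that
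$\tau(\xi)\ge T_1$. Now Lemma \ref{l:match} for $(\xi,T_1)$ gives $p\in U$.
Hence $U=V$, and by symmetry $U'=V'$.

(2) We show that every $p\in M^\circ$ is visible. Let $z_0$ be a point of
$\overline\Gamma$ nearest to $p$. Let $\ga$ be any unit-speed shortest path from $p$ to
$z_0$, and let $t_0$ be the first time at which it meets $F$.

Suppose that $\ga$ is tangent to $F$ at $t_0$. Then $s(t)=d(\ga(t),F)$ satisfies
$s(t_0)=\dot s(t_0)=0$. For $t<t_0$ close to $t_0$, the projection of $\ga(t)$ to $F$ is
within distance $t+s(t)<t_0$ of $p$. So it lies outside $\Gamma$, and $F$ is convex there.
The Hessian of $d(\cdot,F)$ is nonpositive at this projection and is smooth near $F$.
Hence $\ddot s\le Cs$, and
$$
 0\le s(t)\le C\int_t^{t_0}(\theta-t)s(\theta)\,d\theta .
$$
This forces $s=0$ just before $t_0$, contrary to the choice of $t_0$.

So $\ga$ meets $F$ transversally at $t_0$ and, being $C^1$, ends there. By compactness,
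for all $z\in F$ near $z_0$ every shortest path $[pz]$ meets $F$ only at $z$ and
transversally. The exit point of a geodesic from $p$ depends smoothly on its direction
wherever the first meeting with $F$ is transversal. By the theorems of Sard and Rademacher,
some $z\in\Gamma$ near $z_0$ is both a regular value of this exit map and a point of
differentiability of $d(p,\cdot)|_F$. The second property makes $[pz]$ unique, and the
first makes its ends non-conjugate. Thus $p\in V$.

The same holds in $M'$. By (1), the interiors of $M$ and $M'$ are isometric, and the
isometry extends to their completions $M$ and $M'$. It fixes $\Gamma$, as one sees by
applying Lemma \ref{l:match} to short normal geodesics and letting $t\to0$.
\qed

\end{document}
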